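# Nonnegative Bakry–Émery Curvature on Bounded-Degree Graphs Implies an Asymptotically Sharp Bishop–Gromov Inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a connected simple graph of maximum degree at most $d$ whose unnormalised Laplacian satisfies $\mathrm{CD}(0,\infty)$, and put $n=\lfloor d/2\rfloor$. We prove that $\#B(x,R)\le(1+\varepsilon)(R/r)^n\#B(x,r)$ for all $R\ge r\ge r_0(d,\varepsilon)$. In particular, the optimal doubling constant tends to $2^n$ at large radii. We also obtain the sharp asymptotic Bishop inequality with its equality case, and a ball Poincaré inequality with dilation two and constant $4+\varepsilon$ at large radii. The proof shows that every scaling limit of the combinatorial metric is flat on an open set of full measure, and that this set is convex for strictly convex perturbations of the metric.

## 1. Introduction

On a complete $n$-dimensional Riemannian manifold with nonnegative Ricci curvature, balls satisfy three comparison statements [Pe, Ra]:

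1. the ratio $\operatorname{vol}B(x,r)/r^n$ is nonincreasing;
2. this ratio is at most its Euclidean value, with equality at infinity only for $\mathbb R^n$;
3. a Poincaré inequality holds with dilation two and a constant independent of $n$.

For graphs with nonnegative Bakry–Émery curvature, volume and Poincaré estimates are known up to factors depending on the degree. We remove these factors at large radii.

Let $G=(V,E)$ be a connected simple graph. We write $\Delta f(x)=\sum_{y\sim x}(f(y)-f(x))$ and
$$2\Gamma(f,g)=\Delta(fg)-f\Delta g-g\Delta f,\qquad 2\Gamma_2(f,g)=\Delta\Gamma(f,g)-\Gamma(f,\Delta g)-\Gamma(g,\Delta f).$$
Balls $B(x,r)=\{y:\operatorname{dist}(x,y)<r\}$ are open. Fix $d\ge2$, put $n=\lfloor d/2\rfloor$, and let $\mathcal G$ be the class of graphs satisfying the following conditions.

**Assumption 1.** Every vertex has degree at most $d$.

**Assumption 2.** $\Gamma_2(f):=\Gamma_2(f,f)\ge0$ for every $f:V\to\mathbb R$.

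### 1.1. The volume-comparison problem and its history

Cushing, Liu, and Peyerimhoff conjectured polynomial growth in $\mathcal G$ as a discrete form of Bishop's theorem [CLP]. Volume doubling was proved under $\mathrm{CD}(0,N)$ by Münch and by Pajot and Russ [Mü, PR], and for edge-regular graphs by Blachar, Pajot, and Salez [BPS].

Guo, Huang, and Huang proved doubling throughout $\mathcal G$ [GHH]. At large radii their constant is $\exp(O(d^2\log d))$. Ding, Liu, and Zhou extended doubling to weighted graphs and found the optimal growth exponent, $\#B(x,r)\le C(d)r^n$ [DLZ]. Zhao obtained the same exponent under the different hypothesis of nonnegative Lin–Lu–Yau curvature [Zh].

Our first result compares two arbitrary large radii with an optimal constant.

**Theorem 1.1.** *For every $\varepsilon>0$ there is $r_0=r_0(d,\varepsilon)$ such that*
$$\#B(x,R)\le(1+\varepsilon)\Bigl(\frac Rr\Bigr)^{n}\,\#B(x,r)$$
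*for all $G\in\mathcal G$, $x\in V$, and $R\ge r\ge r_0$.*

The lattice $\mathbb Z^n$ shows that both the exponent and the constant are optimal. Hence
$$\lim_{r\to\infty}\ \sup_{G\in\mathcal G,\ x\in V}\frac{\#B(x,2r)}{\#B(x,r)}=2^{\lfloor d/2\rfloor}.$$
One cannot take $\varepsilon=0$, since the ratio on $\mathbb Z$ is $(4r-1)/(2r-1)$.

Define the model graph and its volume constant by
$$\mathbb L_d=\mathbb Z^n,\quad \nu_d=\frac{2^n}{n!}\quad(d\text{ even}),\qquad \mathbb L_d=\mathbb Z^n\,\square\,K_2,\quad \nu_d=\frac{2^{n+1}}{n!}\quad(d\text{ odd}).$$

**Theorem 1.2.** *Let $G\in\mathcal G$ and $x\in V$.*

- *(a) $\#B(x,r)\le(\nu_d+\varepsilon)r^n$ for $r\ge r_0(d,\varepsilon)$.*
- *(b) The limit $\nu(G)=\lim_{r\to\infty}r^{-n}\#B(x,r)$ exists, and $(n!)^2\nu(G)$ is an integer.*
- *(c) $\nu(G)=\nu_d$ if and only if $G\cong\mathbb L_d$.*

### 1.2. The local Poincaré problem

Let $f_B$ be the mean of $f$ on $B$, and let $\mathcal E_B(f)$ be the sum of $(f(y)-f(z))^2$ over the edges inside $B$. The Poincaré constant of [GHH] is a power of the doubling constant and grows faster than exponentially in $d$. At large radii it can be replaced by an absolute number.

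**Theorem 1.3.** *For every $\varepsilon>0$ there is $r_0=r_0(d,\varepsilon)$ such that*
$$\sum_{z\in B(x,r)}|f(z)-f_{B(x,r)}|^2\le(4+\varepsilon)\,r^2\,\mathcal E_{B(x,2r)}(f)$$
*for all $G\in\mathcal G$, $x\in V$, $r\ge r_0$, and $f:V\to\mathbb R$.*

| Work | Doubling constant | Growth bound | Poincaré constant |
|---|---|---|---|
| [GHH] | $K(d)$ | $r^{D(d)}$ | $C_P(d)$ |
| [DLZ] | $C(d)$ | $C(d)r^n$ | $C(d)$ |
| This paper, $r\ge r_0$ | $2^n+\varepsilon$ | $(\nu_d+\varepsilon)r^n$ | $4+\varepsilon$ |

*Remark.* The threshold $r_0$ comes from compactness and is not explicit. We prove nothing new below it, and we do not claim that the Poincaré constant $4$ is optimal.

### 1.3. Why the proof does not use a Li–Yau inequality

Heat-flow estimates measure increments in $\ell^2$, whereas the combinatorial distance measures them in $\ell^\infty$. Comparing these norms loses a factor depending on $d$. We therefore study the whole multiset of increments at a vertex, which we call the *frame*.

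We show that frames are continuous at large scales and that edges with similar increments define matrices commuting exactly with $\Delta$. These matrices generate translations in every scaling limit. A splitting argument then keeps geodesics away from the singular set, so volumes can be compared in flat coordinates.

Several ideas have precedents. The flat functions of Section 3 are the harmonic functions of constant gradient norm used in [DLZ], where the bound $n$ on their dimension is proved. The commutator argument follows the Kleinecke–Shirokov theorem and Goff's theorem on matrix functions commuting with their derivative [Kl, Go]. Section 4 is modelled on $\varepsilon$-regularity for harmonic maps [SU], Sections 6 and 7 on the splitting and volume-cone theorems [CG, CC], and Section 8 on Rajala's transport argument [Ra].

Section 2 collects known estimates. Sections 3 and 4 study frames, and Sections 5 and 6 study scaling limits. Section 7 proves Theorems 1.1 and 1.2, and Section 8 proves Theorem 1.3. Appendix A proves an interior gradient estimate.

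## 2. Preliminary

Unless stated otherwise, constants $C,c>0$ depend only on $d$ and on the number of components of the functions involved. For $u:V\to\mathbb R^p$, put $|\nabla u|(x)=\max_{y\sim x}|u(y)-u(x)|$, and sum $\Gamma$ and $\Gamma_2$ over components. Let $P_t=e^{t\Delta}$, with kernel $p_t$ and random walk $X_t$.

We use three results of [GHH, Theorems 1.1 and 1.3, Lemma 6.2]. Graphs in $\mathcal G$ are uniformly doubling. They satisfy the inequality of Theorem 1.3 at all integer radii with a constant $C$. Finally, if $\tau_R$ is the exit time from $B(x,R)$, then
$$\mathbb E_x\operatorname{dist}(x,X_t)\le C\sqrt t,\qquad \mathbb P_x(\tau_R\le t)\le C\sqrt t/R.\tag{2.1}$$
We also use the standard consequences of Assumption 2 [LL]:
$$\Gamma(P_tf)\le P_t\Gamma(f),\qquad 2t\,\Gamma(P_tf)\le P_t(f^2).\tag{2.2}$$

By Delmotte's theorem [De], doubling and the Poincaré inequality give the Harnack inequality and two-sided Gaussian bounds for $I+\Delta/(2d)$. In particular, nonnegative harmonic functions are constant. Poissonisation gives, for $t\ge1$,
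$$p_t(x,y)+\sqrt t\,|\nabla p_t|(x,y)\le\frac{Ce^{-c\operatorname{dist}(x,y)/\sqrt t}}{\#B(x,\sqrt t)},\qquad p_t(x,y)\ge\frac{c_L}{\#B(x,\sqrt t)}\ \text{ if }\operatorname{dist}(x,y)\le L\sqrt t.\tag{2.3}$$
The gradient bound holds in either variable and follows from (2.2) applied to $p_{t/2}(\cdot,y)$. By the strong Markov property, the lower bound with $L=1$ also holds for the walk killed on leaving $B(x,C\sqrt t)$, for $C$ large.

For $\sigma\ge1$ let $R_\sigma=(I-\sigma^2\Delta)^{-1}=\int_0^\infty e^{-t}P_{t\sigma^2}\,dt$. If $|\nabla f|\le1$, then (2.1), (2.2), and $\sigma^2\Delta R_\sigma f=R_\sigma f-f$ give
$$|R_\sigma f-f|\le C\sigma,\qquad|\nabla R_\sigma f|+\sigma|\Delta R_\sigma f|+\sigma^2|\nabla\Delta R_\sigma f|\le C.\tag{2.4}$$
Composing $\rho^{-1}R_{c\rho}\operatorname{dist}(x,\cdot)$ with a smooth function gives cutoffs at scale $\rho$ with $\rho|\nabla\chi|+\rho^2|\Delta\chi|\le C$.

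**Lemma 2.1** (Interior gradient estimate). *If $\rho\ge2$ and $|f|+\rho^2|\Delta f|\le M$ on $B(x,\rho)$, then $|\nabla f|(x)\le CM/\rho$.*

## 3. Flat functions and commuting matrices

This section describes the equality case of Assumption 2 and derives a local linear estimate from it.

Put $e(u)=\Gamma_2(u)+|\Delta u|^2$, and call $u$ *flat* where $e(u)=0$. Flatness is a linear condition, because $\Gamma_2(\cdot,\cdot)(x)$ is positive semidefinite.

The *frame* $\lambda_u(x)$ is the multiset of increments $u(y)-u(x)$, $y\sim x$, completed with zeros to $d$ entries. The distance $|\lambda-\lambda'|$ between frames is the least $\ell^2$ distance over all matchings. A frame is *symmetric* if $\lambda=-\lambda$. For $\psi:\mathbb R^p\to\mathbb R$ with $\psi(0)=0$, define
$$A^u_\psi(x,y)=\psi(u(y)-u(x))\,\mathbf 1_{x\sim y}.$$

**Proposition 3.1** (Commutation). *Let $h$ be flat on $V$. Then the matrices $A^h_\psi$ commute with $\Delta$ and with one another, and the frame of $h$ is constant and symmetric.*

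*Proof.* First let $h$ be scalar. The function $\Gamma(h)$ is nonnegative and harmonic, hence constant. Thus $h$ has bounded increments.

On matrices of finite range, $B'(x,y)=B(x,y)(h(y)-h(x))$ defines a derivation. Put $D_0=\Delta$ and $D_{j+1}=D_j'$. These operators are bounded on $\ell^2(V)$. Since $\Delta h=0$, we have $D_1=2\Gamma(h,\cdot)$, and
$$[D_0,D_1]g=4\Gamma_2(h,g)=0.$$

Suppose that $[D_a,D_b]=0$ whenever $a+b\le m$, where $m\ge1$. Differentiating gives $[D_{a+1},D_b]=-[D_a,D_{b+1}]$ for $a+b=m$. Thus every commutator of total order $m+1$ equals $\pm Y$, where $Y=[\Delta,D_{m+1}]=-[D_1,D_m]$. The last expression commutes with $\Delta$, so
$$e^{it\Delta}D_{m+1}e^{-it\Delta}=D_{m+1}+itY.$$
The left side is bounded in $t$. Hence $Y=0$, and all the $D_j$ commute.

This proves the commutation for polynomial $\psi$. A given entry of a commutator involves finitely many increments, so interpolation handles every $\psi$. A linear functional separating these increments and zero handles vector-valued $h$.

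For $v\ne0$, let $A_v$ correspond to $\psi=\mathbf 1_{\{v\}}$. Its row sum $a_v$ is bounded and harmonic, hence constant. The diagonal entries of $[A_v,A_{-v}]$ equal $a_v-a_{-v}$, so $a_v=a_{-v}$. ∎

**Lemma 3.2** (Local approximation). *There is $\rho_0=\rho_0(d)$ with the following property. Put $\bar e(x)=\sum_{B(x,\rho_0)}e(u)$. For every $G\in\mathcal G$, $x$, and $u$, the ball $B(x,3)$ is isomorphic to a ball in some $G'\in\mathcal G$ carrying an everywhere flat function $h$, such that all increments of $u-h$ in this ball are at most $C\bar e(x)^{1/2}$.*

*Proof.* Let $W^j_\rho$ be the space of restrictions to $B(x,j)$ of scalar functions flat on $B(x,\rho)$. These finite-dimensional spaces decrease with $\rho$ and stabilise at spaces $W^j$. The restrictions $W^{j+1}\to W^j$ are onto, so every element of $W^3$ extends to an everywhere flat function.

Choose $\rho\ge3$ with $W^3_\rho=W^3$. Every rooted graph with the same ball of radius $\rho+2$ has the same $W^3_\rho$. The rooted graphs in $\mathcal G$ form a compact space in the local topology, so finitely many such ball types suffice.

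On each type, the positive semidefinite form $\sum_{B(x,\rho)}e(u)$ controls the squared distance from $u$ to its kernel. Apply this to each component of $u$. ∎

In particular, for $y\sim x$,
$$|\lambda_u(x)-\lambda_u(y)|+|\lambda_u(x)-(-\lambda_u(x))|\le C\bar e(x)^{1/2}.\tag{3.1}$$

Fix a symmetric frame $\lambda^0$. Let $a_v$ be the multiplicity of $v$ in it, and let $3\alpha$ be the least distance between distinct points of $\lambda^0\cup\{0\}$; take $\alpha=1$ if $\lambda^0=0$. An oriented edge has *type* $v$ if its increment is within $\alpha$ of $v$. Put $\rho_1=\rho_0+4$.

**Corollary 3.3** (Exact local commutation). *There is $\eta_0=\eta_0(\lambda^0)\in(0,\alpha)$ such that the following holds. Suppose $|\lambda_u-\lambda^0|\le\eta_0$ and $|\Delta u|\le\eta_0$ on $B(x,\rho_1)$. For nonzero $v\in\lambda^0$, let $A_v$ be the adjacency matrix of the edges of type $v$. Then $A_v$ has row sum $a_v$ at $x$ and at its neighbours, and row $x$ of $[\Delta,A_v]$ and of $[A_v,A_w]$ vanishes.*

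*Proof.* We have $2\Gamma(u)=|\lambda_u|^2$ and $2\Gamma_2(u)=\Delta\Gamma(u)-2\Gamma(u,\Delta u)$. Hence $\bar e(x)\le C(\lambda^0)\eta_0$. For small $\eta_0$, the function $h$ of Lemma 3.2 assigns the same types as $u$. Apply Proposition 3.1. ∎

## 4. Continuity of frames

The next theorem replaces $C^1$ regularity. The difficulty is to exclude small regions in which the types of Corollary 3.3 break down. We show that such regions produce an error in divergence form, which the Bochner term absorbs.

**Theorem 4.1.** *For every $\varepsilon>0$ there is $\theta=\theta(d,p,\varepsilon)>0$ such that, if $u$ is $\mathbb R^p$-valued and $|\nabla u|+\rho|\Delta u|\le1$ on $B(x,\rho)$, then $|\lambda_u(y)-\lambda_u(x)|\le\varepsilon$ for all $y\in B(x,\theta\rho)$.*

*Proof. Step 1: reduction to a global estimate.* We may assume that $\rho$ is large. Let $\sigma=\eta\rho$ with $\eta$ small, and let $f$ be a Lipschitz extension of $u|_{B(x,\rho/3)}$. On $B(x,\rho/4)$, the function $v=R_\sigma f-u$ satisfies
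$$|v|\le C\sigma,\qquad |(I-\sigma^2\Delta)v|=\sigma^2|\Delta u|\le\eta\sigma.$$
Dynkin's formula and (2.1) give $|v|\le C\eta\sigma$ on $B(x,\rho/8)$. Lemma 2.1 then gives $|\nabla v|\le C\eta$ on $B(x,\rho/10)$. By (2.4), it suffices to prove the theorem when
$$|\nabla u|+\rho|\Delta u|+\rho^2|\nabla\Delta u|\le1\quad\text{on all of }V.$$

Suppose that it fails. There is then a sequence of examples, whose index we suppress, with $\operatorname{dist}(x,y)=o(\rho)$ and $|\lambda_u(x)-\lambda_u(y)|>\varepsilon$.

*Step 2: a scale of small energy.* Put $B_j=B(x,2^j)$ and $E_j=4^j\operatorname{avg}_{B_j}\bar e$ for $j\ge0$. Integrating $\Delta\Gamma(u)=2\Gamma_2(u)+2\Gamma(u,\Delta u)$ along the heat flow and using (2.3), we obtain
$$\int_0^TP_te(u)\,dt\le C(1+T/\rho^2),\qquad E_j\le C\int_{4^j}^{4^{j+1}}P_te(u)(x)\,dt.\tag{4.1}$$
By pigeonholing, choose $J\to\infty$ with $\operatorname{dist}(x,y)\le2^J=o(\rho)$ and $E_{J+l}\to0$ for each fixed $l\in\mathbb Z$. Note that $E_{J+l}\le C4^l$ for $l\ge0$.

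Apply the Poincaré inequality and (3.1) to the functions $|\lambda_u-\mu|$, for fixed frames $\mu$. Along a subsequence, there is a symmetric frame $\lambda^0$ such that, with
$$D=|\lambda_u-\lambda^0|,\qquad M_j=\operatorname{avg}_{B_j}D^2,$$
we have $M_{J+l}\to0$ for each fixed $l$. We shall prove $D(x)\to0$. By doubling, the same argument applies with centre $y$, which gives the contradiction. Constants may now depend on $\lambda^0$.

*Step 3: a divergence identity.* Let $\beta(z)=1$ if $D>\eta_0$ somewhere in $B(z,\rho_1)$, and let $\beta(z)=0$ otherwise. Choose an odd Lipschitz map $\psi:\mathbb R^p\to\mathbb R^p$ equal to $v$ within distance $\alpha$ of each $v\in\lambda^0\cup\{0\}$. Set
$$q(z)=|\lambda^0|^2+2\Gamma(u)(z)-2\sum_{z'\sim z}\psi(u(z')-u(z))\cdot(u(z')-u(z)).$$
This function is bounded and equals $D^2$ where $D\le\eta_0$. Thus $D^2-C\beta\le q\le CD^2$.

For one component $\psi_a$, write $A=A^u_{\psi_a}$, $b=A\mathbf 1$, and $\mathsf Dw=Aw-bw$. Since $A$ is antisymmetric, the matrix
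$$S(z,z')=[\Delta,A](z,z')-(b(z)+b(z'))\mathbf 1_{z\sim z'}$$
is symmetric. Using $[\Delta,A]\mathbf 1=\Delta b$ and the product rule for $\Delta(bw)$, we find
$$(\Delta\mathsf Dw-\mathsf D\Delta w)(z)=\sum_{z'}S(z,z')(w(z')-w(z))+2b(z)\Delta w(z).\tag{4.2}$$
Lemma 3.2 and Proposition 3.1 give $|S(z,z')|+|b(z)|\le C\bar e(z)^{1/2}$. By Corollary 3.3, both terms vanish when $\beta(z)=0$.

Apply (4.2) to $w=u_a$ and sum against $p_t(x,\cdot)$. The symmetry of $S$ moves one difference onto the heat kernel. Hence, for $1\le t\le\rho^2$,
$$P_t\Delta q(x)\ge4P_te(u)(x)-\frac C{\rho^2}-\frac{C}{\sqrt t\,\#B(x,\sqrt t)}\sum_ze^{-c\operatorname{dist}(x,z)/\sqrt t}\,\bar e(z)^{1/2}\beta(z).\tag{4.3}$$

*Step 4: the size of the exceptional set.* Put $\beta_j=\operatorname{avg}_{B_j}\beta$, and fix $l_0$ with $2^{l_0}\ge8\rho_1$. For $\vartheta\in(0,1)$ we claim that there is $a_0(\vartheta)>0$ such that
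$$M_{j+l_0}\le a_0(\vartheta)\quad\Longrightarrow\quad\beta_j\le C\vartheta^2E_{j+l_0}.\tag{4.4}$$

Cover $B(x,2^j+\rho_1)$ by balls of radius $\lceil\vartheta2^j\rceil$ whose doubles have bounded overlap. If $a_0$ is small, doubling and Chebyshev's inequality show that $\varphi=(2D/\eta_0-1)_+$ vanishes on more than half of each ball. If the radius is one, $\varphi$ vanishes on the whole cover. Otherwise the Poincaré inequality and (3.1) bound the sum of $\varphi^2$ over the cover by $C\vartheta^24^j\sum_{B_{j+l_0}}\bar e$. Since $\varphi>1$ where $D>\eta_0$, this proves (4.4).

*Step 5: absorption.* Let $0<a\le a_0(\vartheta)$, and suppose that $D(x)^2=M_0>a$ along a subsequence. Let $j_0\le J$ be the largest index with $M_{j_0}>a$. Then $J-j_0\to\infty$, and (4.4) applies for $j_0\le j\le J$. Put $\Sigma=\sum_{j=j_0}^JE_j$.

Integrate (4.3) over $[4^{j_0},4^J]$. By (4.1), the positive term contributes at least $c\Sigma-o(1)$. Dyadic decomposition and Cauchy–Schwarz bound the errors by
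$$o(1)+C\sum_{j=j_0}^{J}\sum_{l\ge0}e^{-c2^l}(E_{j+l}\beta_{j+l})^{1/2}\le C\vartheta\Sigma+o(1).$$
Here the terms with $j+l>J$ tend to zero by dominated convergence. Moreover, (2.3) and (4.4) give
$$P_{4^J}q(x)=o(1),\qquad P_{4^{j_0}}q(x)\ge ca-C\vartheta^2\Sigma-o(1).$$
Altogether, $ca+(c-C\vartheta)\Sigma\le o(1)$, with $c$ and $C$ independent of $\vartheta$ and $a$. This is impossible for small $\vartheta$. Since $a$ may be arbitrarily small, $D(x)\to0$. ∎

## 5. Scaling limits and their flat part

We now convert the commuting matrices into flows and use these flows as coordinates.

Fix rooted graphs $(G_i,o_i)$ in $\mathcal G$, scales $s_i\to\infty$, and a nonprincipal ultrafilter. All limits in $i$ refer to this ultrafilter. By doubling, $(G_i,\operatorname{dist}/s_i,o_i)$ converges to a proper geodesic space $(X,\operatorname{dist},o)$. The counting measures divided by $\#B(o_i,s_i)$ converge to a doubling measure $m$ of full support. We write $y_i$ for vertices converging to $y\in X$.

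### 5.1. Test maps and flows

A *test map* on an open subset of $X$ is locally a limit $u=\lim u_i/s_i$, where $|\nabla u_i|+s_i|\Delta u_i|$ is bounded on the corresponding balls. The lifts $u_i$ are part of the data. Multiplication by a cutoff makes any germ of a test map global.

Every Lipschitz $f:X\to\mathbb R$ has lifts $f_i$ with at most twice its Lipschitz constant, by extension from finite nets. By (2.4), $R_\sigma f:=\lim s_i^{-1}R_{\sigma s_i}f_i$ is a test function for each $\sigma>0$.

By Theorem 4.1, $\lambda_u(y)=\lim\lambda_{u_i}(y_i)$ is well defined and continuous. It is symmetric, by (3.1) and the computation in Corollary 3.3. If $\lambda_u(y)=0$, then $u(y')-u(y)=o(\operatorname{dist}(y,y'))$. Theorem 4.1 also gives the following uniformity.

**(U)** If $|\nabla u_i|+\sigma s_i|\Delta u_i|\le C$ on $B(y_i,\sigma s_i)$, then $\lambda_u$ varies by at most $\varepsilon$ on $B(y,\theta\sigma)$, with $\theta$ independent of $u$, $y$, and $\sigma$. This applies to $R_\sigma f$ whenever $f$ is $1$-Lipschitz.

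On an open set where $|\lambda_u-\lambda^0|<\eta_0(\lambda^0)$, Corollary 3.3 gives *type kernels* $K_v=A_v/a_v$ on $G_i$. They are doubly stochastic, commute locally with $\Delta$, and satisfy $K_v^T=K_{-v}$. A *kernel* will mean a convex combination of type kernels, possibly of different test maps.

Near any point, the type kernels of $u$ and of $u'$ are convex combinations of those of $(u,u')$. Hence any two kernels commute locally.

For a test function $w$, put $\partial_Kw=\lim(Kw_i-w_i)$. Continuity and symmetry of joint frames show that $\partial_Kw$ is continuous and that $\partial_{K^T}=-\partial_K$. A *field* is an operator $\xi=c\,\partial_K$ with $c\ge0$. Linear combinations of fields are fields.

**Lemma 5.1** (Flows). *Let $K$ be a kernel. Locally, for small $\tau\ge0$, the measures $K^{\lfloor\tau s_i\rfloor}(y_i,\cdot)$ converge to a point mass at a point $T_\tau y$, with $\operatorname{dist}(y,T_\tau y)\le\tau$. Define $T_{-\tau}$ using $K^T$. Then $T_\tau$ is a local flow of measure-preserving bi-Lipschitz homeomorphisms, and flows of different kernels commute locally. For every test function $w$, the function $w\circ T_\tau$ is a test function, and*
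$$\frac d{d\tau}w(T_\tau y)=\partial_Kw(T_\tau y).$$

*Proof.* For nearby points $z,z'$ at distance $\sigma$, let $w=R_{c\sigma}\min\{\operatorname{dist}(z,\cdot),\sigma\}$. For small $c$, we have $w(z')-w(z)\ge\sigma/2$. Since $K$ commutes with $\Delta$, Lemma 2.1 gives $|\nabla K^jw_i|\le C$ for $j\le L:=\lfloor\tau s_i\rfloor$, with $C$ independent of $\sigma$.

Summing conditional variances along the $K$-chain gives
$$K^L(w_i^2)-(K^Lw_i)^2\le CL=o(s_i^2).$$
The functions $w$ separate points, so the limiting measure is a point mass. Taking $z=T_\tau y$ and $z'=T_\tau y'$ in the gradient bound shows that $T_\tau$ is well defined and Lipschitz.

For any test function $w$, the lift $K^Lw_i$ has Laplacian $O(1/s_i)$ and, by Lemma 2.1, bounded gradient. The derivative formula follows by telescoping $K^Lw_i-w_i$.

Since $K^TKw_i-w_i\to0$ uniformly and $K$ commutes with $K^T$, the same telescoping shows that $T_{-\tau}$ inverts $T_\tau$. The remaining assertions follow from commutation and double stochasticity. ∎

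The flow of $\xi=c\,\partial_K$ is $T^\xi_\tau=T_{c\tau}$.

### 5.2. Regular points

Let $k(y)$ be the largest dimension spanned by the frame of a test map at $y$. This function is lower semicontinuous, and symmetry gives $k(y)\le n$.

A test map $U$ into $\mathbb R^{k(y)}$ is *adapted* at $y$ if $\lambda_U(y)$ contains the standard basis $e_1,\dots,e_{k(y)}$. The flows of the kernels $K_{e_j}$ then combine into a local action $T_z$ of $\mathbb R^{k(y)}$.

Call $y$ *regular* if some test map $U$ satisfies
$$|U(y')-U(y)|\ge c\operatorname{dist}(y,y')\quad\text{for all }y'\text{ near }y,\text{ with some }c>0.\tag{5.1}$$
It suffices to check an adapted map, since any test function differs from a linear combination of its components by a function with zero frame at $y$. By Lemma 5.1, the set $\mathcal R$ of regular points is invariant under all flows.

**Proposition 5.2** (Flat charts). *The set $\mathcal R$ is open. Each $y\in\mathcal R$ has a bi-Lipschitz chart onto a ball of $\mathbb R^{k(y)}$ with these properties:*

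- *(a) $m$ is a constant multiple of Lebesgue measure;*
- *(b) test functions are $C^1$, and every field is locally a constant vector;*
- *(c) there is a fixed symmetric spanning multiset $F$ of $d$ vectors such that $\lambda_w=\{dw(\zeta):\zeta\in F\}$ for every test function $w$.*

*The transition maps are locally affine and preserve $F$.*

*Proof.* Let $U$ be adapted at $y$. For $y'$ near $y$, the map $z\mapsto U(T_zy')$ is $C^1$ with derivative close to the identity. Hence $U(T_zy')=U(y)$ for some small $z$, and (5.1) gives $y'=T_{-z}y$. Thus $z\mapsto T_zy$ is a bi-Lipschitz chart, and all its points near $y$ satisfy (5.1).

The maps $T_z$ become translations, which proves (a). The partial derivatives of a test function are continuous. Every flow commutes locally with translations and therefore has constant velocity. This proves (b) and shows that transitions are affine.

Put $F(y')=dU(y')^{-1}\lambda_U(y')$. Each nonzero entry of a frame is a derivative along a flow. Hence a test function with zero differential has zero frame. Subtracting linear combinations of the components of $U$ proves the formula in (c) with $F(y')$.

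It remains to show that the continuous multiset $F(y')$ is constant. For $y''$ near $y'$, the entries of $F(y'')$ cluster around those of $F(y')$. By (b), the cluster around a nonzero entry has that entry as its mean. Therefore
$$\sum_{\zeta\in F(y'')}|\zeta|^2\ge\sum_{\zeta\in F(y')}|\zeta|^2,$$
with equality only if $F(y'')=F(y')$. A continuous function on a ball with a local minimum at every point takes countably many values, so it is constant. This proves (c). ∎

**Proposition 5.3.** *$m(X\setminus\mathcal R)=0$.*

*Proof.* By the Lebesgue density theorem, it suffices to show that a density point $y$ of $Z=\{k=k(y)\}$ is regular. Suppose not, and let $U$ be adapted at $y$. There are $y_l\to y$ such that
$$|U(y_l)-U(y)|=o(\sigma_l),\qquad \sigma_l=\operatorname{dist}(y,y_l)>0.$$
Let $w_l=R_{c\sigma_l}\min\{\operatorname{dist}(y,\cdot),\sigma_l\}$, so that $w_l(y_l)-w_l(y)\ge\sigma_l/2$. For $|z|\le C\sigma_l$, put $W_z=w_l\circ T_z$. By Lemma 2.1, the maps $(U,W_z)$ satisfy (U) at scale $\sigma_l$.

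At points of $Z$ near $y$, the frame of $(U,W_z)$ lies in the graph of a linear functional of bounded norm. By density and doubling, every $y'\in B(y,2\sigma_l)$ is within $o(\sigma_l)$ of $Z$. Hence the function
$$W_z-\sum_j\bigl(\partial_{K_{e_j}}W_z(y')\bigr)\,U_j$$
has frame $o(1)$ at $y'$, uniformly in $y'$ and $z$.

Let $\gamma$ be a unit-speed geodesic from $y$ to $y_l$, and put $z(\tau)=U(y)-U(\gamma(\tau))$. Since $\partial W_z/\partial z_j=\partial_{K_{e_j}}W_z$, the Lipschitz function $\tau\mapsto W_{z(\tau)}(\gamma(\tau))$ has derivative $o(1)$. Its endpoint values are $w_l(y)$ and $w_l(y_l)+o(\sigma_l)$, a contradiction. ∎

## 6. Geodesics and volume contraction

Geodesics of the combinatorial metric can bend and branch, even in $\mathbb Z^n$. We perturb the metric to make it strictly convex, and then show that its geodesics cannot cross from the regular set into the singular set.

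### 6.1. A strictly convex metric

Fix $\varepsilon\in(0,1)$. Choose a norm $N$ on $\mathbb R^d$ that is invariant under signed permutations and smooth away from zero, such that $N^2$ has positive definite Hessian there and
$$\|\cdot\|_\infty\le N\le(1+\varepsilon)\|\cdot\|_\infty.$$
For example, take $N^2=\|\cdot\|_q^2+q^{-1}\|\cdot\|_2^2$ with $q$ large and even. For a test function $w$, write $|dw|=N(\lambda_w)$.

Consider type kernels $K_v$ associated with a frame $\lambda^0$. Assign numbers $\mu_v$ to the entries of $\lambda^0$, with $\mu_0=0$, so that the resulting vector $\mu\in\mathbb R^d$ has dual norm $N^*(\mu)\le1$. We call
$$\xi=\sum_{v\ne0}a_v\mu_v\partial_{K_v}$$
a *unit field*. It satisfies $\xi w\le|dw|$ for every $w$, and its flow has speed at most $1+\varepsilon$. If $u$ is scalar and $\lambda^0=\lambda_u(y)\ne0$, the choice $\mu=DN(\lambda^0)$ is allowed by the symmetry of $N$, and it gives $\xi u(y)=|du|(y)$.

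Let $\delta$ be the infimum of the costs of finite chains with two kinds of steps. A step from $y$ to $y'$ costs $\operatorname{dist}(y,y')$, and following a unit field for time $\tau$ costs $|\tau|$. Then $\delta$ is a geodesic metric, and
$$(1+\varepsilon)^{-1}\operatorname{dist}\le\delta\le\operatorname{dist}.$$
A test function with $|dw|\le M$ is locally $M$-Lipschitz for $\delta$.

In a flat chart, $\delta$ is locally given by the norm $\|\cdot\|$ dual to $p\mapsto N((p\cdot\zeta)_{\zeta\in F})$. Indeed, both kinds of steps have speed at most one in this norm, and by duality every vector of norm at most one is a unit field. The norm is smooth and strongly convex. Thus $\delta$-geodesics in $\mathcal R$ are straight lines.

**Proposition 6.1** (Resolvent contraction). *If $f$ is $1$-Lipschitz for $\delta$, then $|dR_\sigma f|\le1$.*

*Proof.* Put $u=R_\sigma f$, and let $\xi=c\,\partial_K$ be a unit field. With $L=\lfloor c\tau s_i\rfloor$, set $g_i=(K^Lu_i-u_i)/(\tau s_i)$. Commutation and the inequality $f\circ T^\xi_\tau-f\le\tau$ give, locally uniformly,
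$$(I-\sigma^2s_i^2\Delta)g_i=\frac{K^Lf_i-f_i}{\tau s_i}\le1+o(1).\tag{6.1}$$
Letting $\tau=\tau_i\to0$ slowly, we may also arrange that $g_i\to\xi u$ locally uniformly.

Suppose that $\sup|du|>1$. Let $\varphi_i=s_i^{-1}R_{s_i}\operatorname{dist}(o_i,\cdot)$. Its limit $\varphi$ is nonnegative and proper, and $s_i^2|\Delta\varphi_i|\le C$. For small $\eta>0$, the function $|du|-\eta\varphi$ attains its maximum at a point $y$ with $|du|(y)\ge1+a$, where $a>0$ is independent of $\eta$.

Choose $\xi$ with $\xi u(y)=|du|(y)$. Then $\xi u-\eta\varphi$ has a local maximum at $y$. For small $\eta$, however, (6.1) gives
$$s_i^2\Delta(g_i-\eta\varphi_i)\ge a/(4\sigma^2)$$
on a ball about $y_i$ of radius comparable to $s_i$. Stop the walk on leaving this ball or at time $s_i^2$. By (2.1), the expected stopping time is comparable to $s_i^2$, so Dynkin's formula contradicts the local maximum. ∎

On a graph, define
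$$\delta_G(x,y)=\sup\{f(x)-f(y):N(\lambda_f)\le1\text{ on }V\}.$$
This also lies between $(1+\varepsilon)^{-1}\operatorname{dist}$ and $\operatorname{dist}$.

**Corollary 6.2.** *$\delta=\lim\delta_{G_i}/s_i$.*

*Proof.* A rescaled limit of functions with $N(\lambda_{f_i})\le1$ changes by at most the cost along each step of a chain. This gives $\lim\delta_{G_i}/s_i\le\delta$.

Conversely, apply Proposition 6.1 to $f=(L-\delta(x,\cdot))_+$, using lifts supported in $B(o_i,C_{x,L}s_i)$. Then $N(\lambda_{u_i})\le1+o(1)$ on every ball $B(o_i,\Lambda s_i)$. For large $\Lambda$, the same bound holds outside that ball by (2.1) and (2.2). Let $\sigma\to0$ and $L\to\infty$. ∎

### 6.2. Splitting along geodesics

In the next two lemmas, $f$ is $1$-Lipschitz for $\delta$, $\sigma_l\to0$, and $u_l=R_{\sigma_l}f$.

**Lemma 6.3.** *If $|du_l|(y_l)\to1$, then $(u_l-f)(y_l)=o(\sigma_l)$.*

*Proof.* Pass to a subsequence with $\lambda_{u_l}(y_l)\to\lambda^0$. By (U), the choice $\mu=DN(\lambda^0)$ defines a unit field $\xi_l$ on $B(y_l,\theta\sigma_l)$, with $\theta$ fixed. The function $w_l=1-\xi_lu_l$ is nonnegative, and $w_l(y_l)\to0$.

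By (6.1), its approximants $w=1-g_i$ satisfy $\sigma_l^2s_i^2\Delta w\le w+o(1)$. The lower bound for the killed heat kernel therefore gives, for some fixed $\theta'>0$,
$$\operatorname{avg}_{B(y_l,\theta'\sigma_l)}w_l\le C_\theta\,w_l(y_l)\longrightarrow0.$$
Order the entries of $\lambda_{u_l}$ by type. Then $\mu\cdot\lambda_{u_l}=1-w_l$ and $N(\lambda_{u_l})\le1$. Strict convexity shows that $\lambda_{u_l}\to\lambda^0$ in mean on this ball.

The edge function assigning to each edge its type is antisymmetric and has zero row sums. It therefore pairs to zero with the gradient of any cutoff $\chi$ supported in the ball. Take $\chi$ at scale $\theta''\sigma_l$, with $\theta''<\theta'$, and sum by parts. It follows that the $\chi$-weighted mean of
$$\lim_i\sigma_ls_i\Delta(u_l)_i=(u_l-f)/\sigma_l$$
tends to zero. Since $u_l-f$ is $2$-Lipschitz, letting $\theta''\to0$ proves the lemma. ∎

**Lemma 6.4** (Calibration). *Let $\gamma_l:[-\ell,\ell]\to X$ be unit-speed $\delta$-geodesics along which $f$ increases at unit rate. There are $\tau_l<0$ such that $\tau_l=o(\sigma_l)$ and $(u_l\circ\gamma_l)'(\tau_l)\to1$.*

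*Proof.* By Proposition 6.1, the function $h_l=(u_l-f)\circ\gamma_l$ is nonincreasing. Also $|h_l|\le C\sigma_l$. Each of the intervals $[-\ell,-\ell/2]$ and $[\ell/2,\ell]$ therefore contains a point where $h_l'\ge-C\sigma_l/\ell$. At these points $|du_l|\to1$, so $h_l=o(\sigma_l)$ by Lemma 6.3.

Monotonicity gives $|h_l|\le\eta_l\sigma_l$ on $[-\ell/2,\ell/2]$, for some positive $\eta_l\to0$. Some $\tau_l\in(-\sqrt{\eta_l}\sigma_l,0)$ then satisfies $h_l'(\tau_l)\ge-2\sqrt{\eta_l}$. ∎

**Proposition 6.5** (Convexity of the regular set). *If a $\delta$-geodesic meets $\mathcal R$, then its whole interior lies in $\mathcal R$.*

*Proof.* Since $\mathcal R$ is open, it suffices to consider a unit-speed geodesic $\gamma:[-\ell,\ell]\to X$ that is regular on $[-\ell,0)$, and to prove that $\gamma(0)$ is regular.

Let $E$ be the finite-dimensional normed space of parallel vector fields along $\gamma|_{[-\ell,0)}$. It contains $\gamma'$. By Proposition 5.2, each field defined near $\gamma(0)$ determines an element of $E$. These elements form a linear subspace $E_0$.

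Apply Lemma 6.4 to $f=\delta(\gamma(-\ell),\cdot)$. As in Lemma 6.3, along a subsequence there are unit fields $\xi_l$ on $B(\gamma(\tau_l),\theta\sigma_l)$ with $\xi_lu_l(\gamma(\tau_l))\to1$. These balls eventually contain $\gamma(0)$, so $\xi_l\in E_0$.

The covector $du_l(\gamma(\tau_l))$ has norm at most one, and its values on both $\xi_l$ and $\gamma'$ tend to one. Strict convexity gives $\xi_l\to\gamma'$ in $E$. Hence $\gamma'\in E_0$.

Thus, just before time zero, $\gamma$ follows the flow of a field defined near $\gamma(0)$. Flows preserve regularity, so $\gamma(0)\in\mathcal R$. ∎

### 6.3. Volume contraction

By Proposition 6.5, $\mathcal R$ is connected. Its dimension is therefore a constant $k\le n$.

**Proposition 6.6.** *Let $x\in X$, $R>0$, and $0<t<1$. Let $I_t(x)$ be the compact set of points $\gamma(t)$, where $\gamma:[0,1]\to X$ ranges over the constant-speed $\delta$-geodesics from $x$ of length at most $R$. Then*
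$$m(I_t(x))\ge t^k\,m(B_\delta(x,R)).$$
*Consequently, both $r^{-k}m(B_\delta(x,r))$ and $r^{-k}m(B(x,r))$ are nonincreasing in $r$.*

*Proof.* First let $x\in\mathcal R$. Let $\mathcal D\subset\mathbb R^k$ be the open star-shaped set of initial velocities whose straight lines from $x$ exist in $\mathcal R$ up to time one. The endpoint map $\exp:\mathcal D\to\mathcal R$ is a local isometry. It locally preserves measure, for the appropriate multiple $\mathcal L$ of Lebesgue measure. Put
$$\mathcal D_0=\{z\in\mathcal D:\delta(x,\exp z)=\|z\|\}.$$
Proposition 6.5 gives $\exp\mathcal D_0=\mathcal R$.

The map $\exp$ is injective on $t\mathcal D_0$. Indeed, if two minimising segments meet at an interior point, joining the beginning of one to the end of the other gives a geodesic in $\mathcal R$. This geodesic is straight, so the segments have the same initial velocity. By Proposition 5.3,
$$m(I_t(x))\ge t^k\mathcal L(\mathcal D_0\cap\{\|z\|<R\})\ge t^km(B_\delta(x,R)).$$

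For general $x$, take regular points $x_l\to x$. The sets $I_t(x_l)$ accumulate inside $I_t(x)$, and the inequality passes to the limit. Monotonicity for $\delta$ follows. Letting $\varepsilon\to0$ gives it for $\operatorname{dist}$. ∎

In particular, spheres of positive radius are null, and the normalised cardinalities of balls converge to their measures. This already proves Theorem 1.1 for bounded $R/r$.

## 7. Volume cones and the volume theorems

For unbounded $R/r$, we must exclude a slow increase of $r^{-n}\#B(x,r)$ over many scales. Such an increase would produce volume cones with a continuum of densities. We show that the possible densities are discrete.

**Lemma 7.1** (Maximal dimension). *Suppose that $k=n$.*

- *(a) If the frame of a test map at $y$ has $2n$ distinct nonzero entries, then $y\in\mathcal R$.*
- *(b) If $y\in\mathcal R$, then for some $\rho>0$ and large $i$, the ball $B(y_i,\rho s_i)$ is isomorphic to a ball in $\mathbb Z^n$ or $\mathbb Z^n\square K_2$. The second case requires $d$ odd.*

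*Proof.* In (a), symmetry and $d\le2n+1$ force the nonzero entries to have multiplicity one. The type kernels are therefore commuting local permutations $K_1^{\pm1},\dots,K_n^{\pm1}$.

At most one other edge meets each vertex. Let $M$ exchange the ends of these edges and fix all other vertices. Since $M-I=\Delta-\sum_j(K_j+K_j^{-1}-2I)$, it commutes with every $K_j$. Thus every vertex near $y_i$ has the form $K^zy_i$ or $MK^zy_i$, with $z\in\mathbb Z^n$.

The flows therefore carry $y$ onto a whole neighbourhood of $y$. This neighbourhood contains regular points, which proves (a).

For (b), use an adapted map $U$. On a small ball, $K^z$ changes $U_i$ by $z$ up to an error of at most $\eta|z|_1$, and $M$ changes it by at most $\eta$, with $\eta$ small. Hence the only possible relation is $My_i=y_i$. ∎

When $k=n$, we henceforth normalise counting measure by $s_i^n$. Lemma 7.1 shows that the limit $m$ is nontrivial and locally finite. In charts where the nonzero entries of $F$ are $\pm e_1,\dots,\pm e_n$, it has constant density $\kappa\in\{1,2\}$.

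Transitions between such charts have linear part in the group $W$ of signed permutations, and $\|\cdot\|$ is a fixed $W$-invariant norm. Put
$$P=\{z_1>\dots>z_n>0,\ \|z\|<1\},\qquad\omega_N=\operatorname{Leb}(P).$$
As $\varepsilon\to0$, this norm tends to the $\ell^1$ norm, and $\omega_N\to(n!)^{-2}$.

**Lemma 7.2** (Densities of cones). *Suppose that $m(B_\delta(o,r))$ is proportional to $r^n$ for $0<r\le1$. Then $k=n$, and $m(B_\delta(o,1))$ is a positive integer multiple of $\omega_N$.*

*Proof.* Proposition 6.6 gives $k=n$. With $R=1$, it also shows that the closed set $I_t(o)$ has full measure in $B_\delta(o,t)$ and hence contains that ball. Put $f=\delta(o,\cdot)$. Every point with $0<f<1$ is therefore interior to a geodesic from $o$ of length one.

*The radial field.* Let $O=\mathcal R\cap\{0<f<1\}$. For $y\in O$, choose $x$ before $y$ and $x'$ after $y$ in the interior of such a geodesic. The segment between them is regular. Extend the chart at $y$ along this segment, and let $\hat x,\hat x'$ be the coordinates of $x,x'$. For $y'$ near $y$,
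$$f(x')-\|y'-\hat x'\|\le f(y')\le f(x)+\|y'-\hat x\|,$$
with equality at $y$. These barriers show that $f$ is locally $C^{1,1}$ on $O$.

Let $Z(y)$ be $f(y)$ times the unit tangent of the geodesic at $y$. It is the Legendre dual of $d(f^2/2)$, so it is locally Lipschitz. Let $H$ be the Hessian of $\|\cdot\|^2/2$ at $Z$. Letting $x\to o$ in the upper barrier gives, almost everywhere,
$$\operatorname{Hess}(f^2/2)\le H,\qquad DZ=H^{-1}\operatorname{Hess}(f^2/2).$$
Thus $\operatorname{div}Z\le n$, with equality only where $DZ=I$.

By Proposition 6.5, the flow of $-Z$ for time $\log(1/t)$ maps $O$ bijectively onto $O\cap\{f<t\}$. Its Jacobian is at least $t^n$, and the volume hypothesis forces equality. Hence $DZ=I$ on $O$.

*Counting chambers.* Sort the absolute values of the coordinates of $Z$ in decreasing order to obtain $\bar Z$. The set $\Omega=\bar Z^{-1}(P)$ has full measure in $O$, and $\bar Z:\Omega\to P$ is a local isometry. We claim that it is proper.

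Suppose that $y_l\in\Omega$, $y_l\to y$, and $\bar Z(y_l)\to z\in P$. Choose $\sigma_l\to0$ with $\operatorname{dist}(y_l,y)=o(\sigma_l)$, and apply Lemma 6.4 to the geodesics through $y_l$. At regular points within $o(\sigma_l)$ of $y$, the covectors $dR_{\sigma_l}f$ converge modulo $W$ to the unit covector $p$ dual to $z$.

The Legendre map is a $W$-equivariant bijection, so $p$ has trivial stabiliser. Thus the numbers $\pm p_j$ are distinct and nonzero. By (U), the frame of $R_{\sigma_l}f$ at $y$ eventually has $2n$ distinct nonzero entries. Lemma 7.1 gives $y\in\mathcal R$, and then $y\in\Omega$. This proves the claim.

Therefore $\bar Z$ is a finite covering of $P$. If it has $j$ sheets, then $m(B_\delta(o,1))=j\kappa\omega_N$. ∎

*Proof of Theorem 1.1.* Put $\Theta(r)=r^{-n}\#\{y:\delta_G(x,y)<r\}$. We claim that, for every $\eta>0$,
$$\Theta(R)\le(1+\eta)\Theta(r)\qquad(R\ge r\ge r_0(d,N,\eta)).\tag{7.1}$$
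Since $\delta_G$ and $\operatorname{dist}$ differ by a factor of at most $1+\varepsilon$, this implies the theorem. It suffices to consider integer radii.

Suppose that (7.1) fails for rooted graphs $(G_i,o_i)$ and radii $R_i\ge r_i\to\infty$. Choose $b\in(1,1+\eta)$ so that $b\lim\Theta_i(r_i)\in[0,\infty]$ is not a positive integer multiple of $\omega_N$. Let $s_i>r_i$ be the first integer with $\Theta_i(s_i)\ge b\,\Theta_i(r_i)$, and form the limit at scale $s_i$.

By Corollary 6.2 and Proposition 6.6, the function
$$\phi(t)=\lim\Theta_i(ts_i)/\Theta_i(s_i)$$
is continuous and nonincreasing, with $\phi(1)=1$. It follows that $r_i/s_i\to0$. The minimality of $s_i$ then gives $\phi\le1$ on $(0,1]$. Hence $\phi=1$ there, and $\Theta_i(s_i)/\Theta_i(r_i)\to b$.

By Lemma 7.2, $\lim\Theta_i(s_i)$ is a positive integer multiple of $\omega_N$. This contradicts the choice of $b$. ∎

*Proof of Theorem 1.2.* (a) Suppose that $\#B(o_i,s_i)\ge(\nu_d+\varepsilon)s_i^n$ with $s_i\to\infty$. Theorem 1.1 gives $\#B(x,r)\le Cr^n$ for $r\ge1$, so Proposition 6.6 forces $k=n$. At a regular point $y$, Lemma 7.1 gives $m(B(y,r))\le\nu_dr^n$ for small $r$. Monotonicity extends this to all $r$. Letting $y\to o$ gives $m(B(o,1))\le\nu_d$, a contradiction.

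(b) Theorem 1.1 and (7.1) show that $\nu(G)$ and $\nu_N=\lim\Theta(r)$ exist. If $\nu(G)>0$, Lemma 7.2 applies to a scaling limit of $(G,x)$ and gives $\nu_N/\omega_N\in\mathbb N$. Let $\varepsilon\to0$.

(c) Clearly $\nu(\mathbb L_d)=\nu_d$. Conversely, suppose that $\nu(G)=\nu_d$, and form a scaling limit of $(G,x)$. Then $k=n$, and monotonicity gives $m(B(y,r))\ge\nu_dr^n$ for all $y$ and $r$. In particular, $\kappa2^n/n!=\nu_d$.

Use the exponential map of Proposition 6.6 at a regular point. Its domain $\mathcal D$ does not depend on $N$. The volume bound shows that $\mathcal D_0$, and hence $\frac12\mathcal D_0$, occupies a proportion at least $(1+\varepsilon)^{-n}$ of every ball $\{\|z\|<R\}$.

The local isometry $\exp$ is injective on $\frac12\mathcal D_0$, and $\varepsilon$ is arbitrary. Hence $\mathcal D$ has full measure and $\exp$ is injective on $\mathcal D$. Proposition 6.5 now shows that $\mathcal D$ is convex, so $\mathcal D=\mathbb R^n$.

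Thus $(\mathcal R,\delta)$ is a normed space. It is complete and dense, so $\mathcal R=X$. Lemma 7.1 at $o$ identifies arbitrarily large balls about $x$ with balls of $\mathbb L_d$. Therefore $G\cong\mathbb L_d$. ∎

## 8. The Poincaré inequality

We first prove the inequality in the limit by transporting one half of a ball onto the other. Compactness then transfers it to graphs.

We use the following case of Ohta's interpolation theorem [Oh]. In $\mathbb R^k$ with a smooth strongly convex norm, two compactly supported absolutely continuous measures of equal mass have a unique optimal plan for the squared norm. If both densities are at most one, so are the densities along its displacement interpolation.

**Lemma 8.1.** *Let $f\in L^2_{\mathrm{loc}}(B(o,2))$ be locally $W^{1,2}$ on $\mathcal R\cap B(o,2)$, and put $g=\max_{\zeta\in F}|df(\zeta)|$. Then*
$$\inf_{a\in\mathbb R}\int_{B(o,1)}|f-a|^2\,dm\le4\int_{B(o,2)}g^2\,dm.$$

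*Proof.* The case $k=0$ is trivial. Fix $r<1$ and choose $\varepsilon$ with $(1+\varepsilon)r<1$. Split $B(o,r)$ into sets $A_0,A_1$ of equal measure, with $f\ge a$ on $A_0$ and $f\le a$ on $A_1$.

Let $\Pi$ be a measure on $\delta$-geodesics that transports $m|_{A_0}$ to $m|_{A_1}$ optimally for $\delta^2$. Almost every such geodesic lies in $\mathcal R\cap B(o,2)$ and has $\delta$-length at most $2r$.

Partition these geodesics into countably many Borel classes, each contained in a thin tube identified with a convex subset of $\mathbb R^k$. In each tube, $\delta$ is at most the norm distance, with equality along the geodesics. Each class is therefore cyclically monotone, and hence optimal, for the squared norm. Its intermediate measures are at most $m$.

If two regular geodesics in the support of $\Pi$ meet at the same interior time, cyclical monotonicity forces equal lengths and makes their concatenations geodesics. Straightness then forces them to coincide. Thus different classes have mutually singular intermediate measures, and every intermediate measure of $\Pi$ is at most $m$.

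Along almost every geodesic, $|(f\circ\gamma)'|\le2r(1+\varepsilon)\,g\circ\gamma\le2\,g\circ\gamma$. For Sobolev functions this follows by mollification in the tubes and the density bound. Hence
$$\int_{B(o,r)}|f-a|^2\,dm\le\int|f(\gamma(0))-f(\gamma(1))|^2\,d\Pi\le4\int_{B(o,2)}g^2\,dm.$$
Let $r\uparrow1$. ∎

*Proof of Theorem 1.3.* Suppose that the theorem fails. There are $s_i\to\infty$ and functions $f_i$, with mean zero and mean square one on $B(o_i,s_i)$, such that
$$\frac{s_i^2\,\mathcal E_{B(o_i,2s_i)}(f_i)}{\#B(o_i,s_i)}\le\frac1{4+\varepsilon}.$$
Use the original normalisation of $m$.

Average $f_i$ on balls of radius $\eta s_i$ and combine the averages by a Lipschitz partition of unity. By the Poincaré inequality of [GHH], the resulting functions are within $C\eta$ of $f_i$ in normalised $\ell^2(B(o_i,(2-C\eta)s_i))$. For fixed $\eta$, they are bounded and equi-Lipschitz at scale $s_i$. Thus $f_i$ converges strongly to some $f\in L^2_{\mathrm{loc}}(B(o,2))$, with mean zero and mean square one on $B(o,1)$.

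In a flat chart, let $K_v$ be the type kernels of an adapted map $U$. Jensen's inequality gives
$$\sum_{v\ne0}a_v|K_vf_i-f_i|^2\le2\Gamma(f_i).$$
The functions $s_i(K_vf_i-f_i)$ converge weakly to the distributional derivative $\partial_{K_v}f$. To see this, use $K_v^T=K_{-v}$ and test against smooth compactly supported functions of $U$, which are dense in $C^1_c$ of the chart.

Weak lower semicontinuity and the symmetry of $F$ now give
$$\int_{B(o,2)}g^2\,dm\le\frac12\int_{B(o,2)}\sum_{\zeta\in F}|df(\zeta)|^2\,dm\le\frac1{4+\varepsilon}.$$
Lemma 8.1 yields $1\le4/(4+\varepsilon)$, a contradiction. ∎

## Appendix A. The interior gradient estimate

*Proof of Lemma 2.1.* We may assume that $\rho$ is large. Choose a cutoff $\chi$ equal to one on $B(x,\rho/4)$ and supported in $B(x,\rho/2)$. Then
$$\chi f=P_{\rho^2}(\chi f)-\int_0^{\rho^2}P_t\bigl(\chi\Delta f+f\Delta\chi+2\Gamma(\chi,f)\bigr)\,dt.$$
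By (2.2), all terms except the one containing $\Gamma(\chi,f)$ contribute at most $CM/\rho$ to the gradient.

The function $\Gamma(\chi,f)$ is supported at distance at least $\rho/5$ from $x$. Summation by parts against $\tilde\chi^2f$, with a slightly larger cutoff $\tilde\chi$, gives
$$\sum_{B(x,2\rho/3)}\Gamma(f)\le CM^2\rho^{-2}\#B(x,\rho).$$
Hence $\|\Gamma(\chi,f)\|_1\le CM\rho^{-2}\#B(x,\rho)$.

For $z$ in its support and $t\le\rho^2$, (2.3) and doubling give
$$|\nabla_xp_t(x,z)|\le\frac C{\rho\,\#B(x,\rho)};$$
for $t<1$, use $p_t\le e^dp_1$. Integration in $t$ completes the proof. ∎
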